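\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\defeq}{\triangleq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bone}{\mathbf{1}}

\title{Approximating Random Walks on $\kappa$-Conditioned Graphs\\
in Small Space, Without Trimming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that the random walk on an $n$-vertex directed graph mixes in $\kappa$
steps and has stationary probabilities within a factor $\kappa$ of $1/n$.
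Yang showed that these probabilities can be computed deterministically, to
inverse-polynomial relative error, in space
$O((\log n+\log^2\kappa)\log\log n)$.
We give a short, self-contained proof, which yields the slightly better bound
$O(\log n\log\log n+\log^2\kappa)$.
It rests on a second-moment estimate for hashed walks and a partition of the
vertices by one potential function.
It uses no trimming, expanders, or reversible recursion.
\end{abstract}

\section{Introduction}\label{sec:intro}

Derandomizing a small-space algorithm amounts to estimating where a random walk
on a directed graph ends.
Saks and Zhou~\cite{SZ99} did this for all graphs in space $O(\log^{3/2}n)$, and
Ahmadinejad et al.~\cite{AKMPSV20} did it for Eulerian graphs in space
$O(\log n\log\log n)$.
Yang~\cite{Yang26} considered the following class, where the stationary
distribution is unknown but not too far from uniform.

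\begin{definition}[$\kappa$-conditioned graph~\cite{Yang26}]
Let $W\in\R^{n\times n}$ be the column-stochastic walk matrix of a directed
graph, with stationary distribution $s$.
The graph is $\kappa$-conditioned if, for all $i,j$,
\[
\frac1{\kappa n}\le s_i\le\frac{\kappa}{n}
\qquad\text{and}\qquad
\bigl|(W^\kappa)_{ij}-s_i\bigr|\le n^{-10}.
\]
\end{definition}

We give a new proof of the main theorem of~\cite{Yang26}.
The bound stated there is $O((\log n+\log^2\kappa)\log\log n)$, which follows
from the one below.

\begin{theorem}\label{thm:main}
Fix constants $c>0$ and $d\ge1$.
Given an integer $1<\kappa\le n$ and the adjacency lists of a
$\kappa$-conditioned graph on $n$ vertices with all out-degrees equal to $d$,
one can deterministically compute $\widehat s_1,\ldots,\widehat s_n$ with
$|\widehat s_i-s_i|\le n^{-c}s_i$ for all $i$, in work space
\[
O(\log n\log\log n+\log^2\kappa).
\]
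\end{theorem}

Yang's corollary on walk probabilities comes out of the same computation, with
no call to an Eulerian solver.

\begin{corollary}\label{cor:walk}
Given also vertices $i,j$ and a length $1\le k\le\poly(n)$, one can
deterministically estimate $(W^k)_{ij}$ to additive error $n^{-c}$ in the same
space.
\end{corollary}

As in~\cite{Yang26}, we build a preconditioner from $O(\log\kappa)$ approximate
squarings and then run Richardson iteration.
The obstacle identified there is that approximate squaring can create
\emph{heavy} rows, whose large sums spoil the later squarings.
Yang repairs these rows at every level.
We never repair them.
We run the whole chain once, however inaccurate it may be, and use the result
only to sort the vertices into $O(\log n)$ \emph{tiers}, so that each vertex
receives a bounded amount of mass from its own and higher tiers.
To estimate a row, we rerun the same chain and kill every walk that visits a
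lower tier.
The row is now light, and Cauchy--Schwarz shows that it is accurate for the
killed walk.
The error caused by killing is large, but it is strictly triangular with respect
to the tiers.
A diagonal rescaling makes it small, so Richardson iteration still converges in
$O(\log n)$ steps.

\subsection{Related work}

\paragraph{The trimming proof.}
The argument of~\cite{Yang26} applies expander-based squaring on a growing state
space.
It maintains a one-sided and a two-sided error invariant, and derives from the
former a Hall condition that allows heavy rows to be trimmed.
To save space it interleaves the trimming rounds of all levels in a
two-dimensional chain, proves that this chain stabilizes, and evaluates it by
reversible navigation with rounded weights.
None of these steps is needed here.
Our squaring lemma assumes nothing about the accuracy of earlier levels, so no
error invariant is carried along the chain.
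Our walks only move forward, and all arithmetic is exact.

\paragraph{General directed walks.}
Hoza~\cite{Hoza21} improved the Saks--Zhou bound by a factor
$\sqrt{\log\log n}$.
A recent preprint of OpenAI~\cite{OpenAI26} proves $\mathsf L=\mathsf{BPL}$, and
its quantitative form implies Theorem~\ref{thm:main} with space $O(\log n)$.
That proof is far longer than ours.
It involves a hierarchy of corrected and copied graphs, mixing estimates from
property~(T), and a catalytic recursion.
We use none of its results.
Our contribution is an elementary proof for the conditioned case.

\paragraph{Sources of the tools.}
Doubling a walk with one hash function per level is due to
Nisan~\cite{Nisan92}, and recycling the randomness of the current state is due
to Raz and Reingold~\cite{RR99}.
Preconditioners built from chains of approximate squares come from Peng and
Spielman~\cite{PS14} and, for directed graphs, Cohen et al.~\cite{CKPPRSV17}.
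Their combination with Richardson iteration in small space comes
from~\cite{MRSV17,AKMPSV20}.
Our potential is a truncated Katz index~\cite{Katz53}, and the tiers play a role
like that of the layers in the $H$-partition of Barenboim and
Elkin~\cite{BE10}.
To our knowledge, the use of tiers and killed walks in place of trimming is new.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Norms}

Logarithms are binary by default, and $[D]\defeq\{0,\ldots,D-1\}$.
For a set $Z$, we write $\bone_Z$ for its indicator vector and
$\Pi_Z\defeq\diag(\bone_Z)$.
Inequalities and absolute values of matrices are entrywise.
We use two standard facts about the spectral norm.
If $|X|\le X'$, then $\norm X_2\le\norm{X'}_2$.
If $X\ge0$ has row sums at most $\alpha$ and column sums at most $\beta$, then
$\norm X_2\le\sqrt{\alpha\beta}$.

\subsection{Bounded Acyclic Graphs}

We will unroll the walk in time, which produces a graph of the following kind.

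\begin{definition}[$K$-bounded graph]\label{def:bounded}
Consider a directed multigraph on a set $U$ of $N$ vertices, each of out-degree
$d$ or $0$.
Let $A_{uv}$ be the number of edges from $v$ to $u$, divided by $d$.
For a power of two $K=2^T\ge16$, the graph is $K$-bounded if $A^K=0$ and the
matrix
\[
G\defeq(I-A)^{-1}=\sum_{j<K}A^j
\]
has row sums at most $K$.
\end{definition}

The column sums of $G$ are also at most $K$, so $\norm G_2\le K$.
In Sections~\ref{sec:chain}--\ref{sec:space} we fix a $K$-bounded graph with
$K\le\poly(N)$, and our aim is to approximate $G$.

\subsection{Hash Functions}

We need an almost pairwise independent family with a short seed, in the sense of
Naor and Naor~\cite{NN93}.
The following standard construction applies an affine hash~\cite{CW79} to a
polynomial fingerprint.

\begin{lemma}\label{lem:hash}
For every integer $D\ge2$ there is a random function
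$g\colon U\times[D]\to[D]^2$ such that, for all inputs $e\ne e'$ and all outputs
$z,z'$,
\[
\bigl|\Pr[g(e)=z,\ g(e')=z']-D^{-4}\bigr|\le D^{-5}.
\]
Its seed is uniform on an explicit set of size $\poly(D,\log N)$, and it can be
evaluated in space $O(\log(ND))$.
\end{lemma}
\begin{proof}
Encode inputs as strings $e_0\cdots e_{m-1}$ of $m=O(\log(ND))$ bits, and let $p$
be the least prime with $p\ge(m+2)D^5$.
The seed is $(\alpha,\beta,\zeta)\in\F_p^3$.
Compute $h(e)\defeq\alpha\sum_ie_i\zeta^i+\beta$ in $\F_p$, regard it as an
element of $[p]$, and reduce it modulo $D^2$ to obtain
$g(e)\in[D^2]\cong[D]^2$.

The polynomials of $e$ and $e'$ agree at fewer than $m$ points $\zeta$.
For every other $\zeta$, the values $h(e),h(e')$ are independent and uniform, and
each has any given residue with probability within $1/p$ of $D^{-2}$.
The total deviation is therefore at most $(m+2)/p$.
\end{proof}

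\subsection{Matrix Arithmetic}

A rational matrix is represented by an integer matrix and a common denominator.
The sum and the product of two such matrices are computable exactly in
logarithmic space.
We also use the usual composition rule: by recomputing intermediate bits on
demand, a sequence of algorithms whose outputs have length $\poly(N)$ can be run
in the sum of their spaces, plus $O(\log N)$ bits per algorithm.

\begin{lemma}\label{lem:geometric}
Given an $N\times N$ rational matrix $X$ of bit length $\poly(N)$ and a power of
two $q=O(\log N)$, one can compute $\sum_{j<q}X^j$ exactly in space
$O(\log N\log\log N)$.
\end{lemma}
\begin{proof}
Start from $(X,I)$ and apply the map $(P,S)\mapsto(P^2,S+PS)$ a total of $\log q$
times.
Each application multiplies the length of the integers by at most a constant and
adds $O(\log N)$ bits.
All lengths thus stay polynomial, and the composition rule applies.
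\end{proof}

\section{The Hashed Chain}\label{sec:chain}

This section defines a chain of approximate squares for the walk restricted to a
set $Z\subseteq U$, whose matrix is $A^Z\defeq\Pi_ZA\Pi_Z$.
We then show that the chain inverts $I-A^Z$ accurately on any set of light rows.

\subsection{Definitions}

Set $D\defeq dK^{26}$, and draw $g_1,\ldots,g_T$ independently from
Lemma~\ref{lem:hash}.
The same functions are used for every $Z$, and all expectations are over them.
The symbol $\bot$ denotes a killed walk.

\begin{definition}[Hashed chain]\label{def:chain}
For $v\in U$ and a label $a\in[D]$, let $f_0^Z(v,a)$ be out-neighbor number
$a\bmod d$ of $v$, provided that this neighbor exists and that both it and $v$
lie in $Z$.
Otherwise let $f_0^Z(v,a)\defeq\bot$.
For $1\le t\le T$, let
\[
f_t^Z(v,a)\defeq f_{t-1}^Z\bigl(f_{t-1}^Z(v,b),b'\bigr),
\qquad\text{where }(b,b')=g_t(v,a),
\]
with the convention $f_t^Z(\bot,\cdot)=\bot$ at all levels.
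For $0\le t\le T$, define matrices on $U$ by
\[
(Q_t^Z)_{uv}\defeq\frac{|\{a\in[D]:f_t^Z(v,a)=u\}|}{D},
\qquad
S_t^Z\defeq(I+Q_{T-1}^Z)\cdots(I+Q_t^Z),
\]
where $S_T^Z=I$.
The load matrix is
\[
\Gamma\defeq\E\bigl[(S_0^U)^2\bigr].
\]
\end{definition}

By induction on $t$, the function $f_t^Z$ either returns $\bot$ or follows a path
of length $2^t$ inside $Z$, and in the second case $f_t^U$ follows the same path.
So the following hold for every choice of the hash functions.
\begin{itemize}
\item \textbf{Endpoints.} $Q_0^Z=A^Z$, and $Q_T^Z=0$ because there is no path of
  length $K$.
\item \textbf{Support.} $Q_t^Z=\Pi_ZQ_t^Z\Pi_Z$, so $S_t^Z$ commutes with
  $\Pi_Z$.
\item \textbf{Monotonicity.} $0\le Q_t^Z\le Q_t^U$.
  Hence $S_t^Z\le S_0^U$ and $I+Q_t^Z\le S_0^U$.
\item \textbf{Column sums.} These are at most $1$ for $Q_t^Z$, and hence at most
  $K$ for $S_t^Z$ and $K^2$ for $\Gamma$.
\end{itemize}

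\subsection{A Single Squaring Step}

In the rest of this section we fix $Z$ and omit it from $f_t$, $Q_t$ and $S_t$.
The error of one squaring is always small once each row is discounted by its sum.

\begin{lemma}\label{lem:square}
Let $1\le t\le T$ and fix $g_1,\ldots,g_{t-1}$.
Put $P\defeq Q_{t-1}^2$ and $r\defeq P\bone$.
For every $x\in\R^U$,
\[
\E_{g_t}\sum_u\frac{\bigl((Q_t-P)x\bigr)_u^2}{1+r_u}\le\frac4D\norm x_2^2.
\]
\end{lemma}
\begin{proof}
Fix $u$.
Let $\chi_v(b,b')$ be the indicator of the event
$f_{t-1}(f_{t-1}(v,b),b')=u$, minus $P_{uv}$.
Then
\[
\bigl((Q_t-P)x\bigr)_u=\frac1D\sum_{v,a}x_v\,\chi_v(g_t(v,a)).
\]
For uniform $(b,b')$ the event has probability $P_{uv}$.
Under that distribution, $\chi_v$ therefore has mean zero, mean absolute value at
most $2P_{uv}$, and mean square at most $P_{uv}$.
By Lemma~\ref{lem:hash}, the distribution of any one or two values of $g_t$ is
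pointwise within a factor $1\pm1/D$ of uniform.
Thus, for $(v,a)\ne(v',a')$,
\[
\E\bigl[\chi_v(g_t(v,a))^2\bigr]\le2P_{uv},
\qquad
\Bigl|\E\bigl[\chi_v(g_t(v,a))\,\chi_{v'}(g_t(v',a'))\bigr]\Bigr|
\le\frac4DP_{uv}P_{uv'}.
\]
Expanding the square and applying Cauchy--Schwarz gives
\[
\E\bigl((Q_t-P)x\bigr)_u^2
\le\frac2D\sum_vP_{uv}x_v^2+\frac4D\Bigl(\sum_vP_{uv}|x_v|\Bigr)^2
\le\frac4D(1+r_u)\sum_vP_{uv}x_v^2.
\]
Divide by $1+r_u$ and sum over $u$, using that $P$ has column sums at most one.
\end{proof}

\subsection{Guarantee for Light Rows}

\begin{lemma}\label{lem:light}
Let $Y\subseteq Z$, and suppose that $(\Gamma\bone_Z)_w\le C$ for all $w\in Y$.
Then
\[
\norm{\Pi_Y-\Pi_Y\,\E[S_0^Z]\,(I-A^Z)}_2\le2T\sqrt{KC/D}.
\]
\end{lemma}
\begin{proof}
Write $\Delta_t\defeq Q_t-Q_{t-1}^2$.
Since $S_{t-1}=S_t(I+Q_{t-1})$, we have
$S_{t-1}(I-Q_{t-1})=S_t(I-Q_t)+S_t\Delta_t$.
This telescopes to
\[
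S_0(I-A^Z)=I+\sum_{t=1}^TS_t\Delta_t.
\]
It suffices to show that $|\E[y^\top S_t\Delta_tx]|\le2\sqrt{KC/D}$ for every $t$
and all fixed unit vectors $x,y$ with $y$ supported on $Y$.

Let $z\defeq S_t^\top y$ and $r\defeq Q_{t-1}^2\bone=Q_{t-1}^2\bone_Z$.
Both vectors are supported on $Z$.
Cauchy--Schwarz and the column sums of $S_t$ give
$z_u^2\le K\sum_w(S_t)_{wu}y_w^2$, so
\[
\sum_u(1+r_u)z_u^2
\le K\sum_wy_w^2\,\bigl(S_t(I+Q_{t-1}^2)\bone_Z\bigr)_w.
\]
By monotonicity, $S_t(I+Q_{t-1}^2)\le S_{t-1}(I+Q_{t-1})\le(S_0^U)^2$.
The right side therefore has expectation at most
$K\sum_wy_w^2(\Gamma\bone_Z)_w\le KC$.
Now apply Cauchy--Schwarz jointly over $u$ and the hash functions, which needs no
independence between $z$ and $\Delta_t$.
With Lemma~\ref{lem:square}, we obtain
\[
\bigl|\E[z^\top\Delta_tx]\bigr|^2
\le\Bigl(\E\sum_u(1+r_u)z_u^2\Bigr)
   \Bigl(\E\sum_u\frac{(\Delta_tx)_u^2}{1+r_u}\Bigr)
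\le KC\cdot\frac4D.\qedhere
\]
\end{proof}

\section{The Tiered Preconditioner}\label{sec:tiers}

We have no useful bound on the row sums of $\Gamma$, so we cannot simply take
$Y=Z=U$ in Lemma~\ref{lem:light}.
In this section we choose for each row a set $Z$ in which it is light, and show
that the resulting rows form a preconditioner for $I-A$.

\subsection{The Potential and Its Tiers}

The matrix $H\defeq\Gamma/(2K^2)$ has column sums at most $1/2$.
Let $q_0$ be the least power of two with $q_0\ge\log N$, and define the potential
\[
\varphi\defeq\sum_{j<q_0}H^j\bone.
\]
The entries of $H^j\bone$ are nonnegative and sum to at most $2^{-j}N$.
Hence
\begin{equation}\label{eq:potential}
\bone\le\varphi\le2N\bone,
\qquad
H\varphi=\varphi-\bone+H^{q_0}\bone\le\varphi.
\end{equation}

\begin{definition}[Tiers and preconditioner]\label{def:tiers}
Let $M\defeq K^{14}$.
The tier of a vertex $u$ is $\tau(u)\defeq\lfloor\log_M\varphi_u\rfloor$.
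Put $Y_i\defeq\{u:\tau(u)=i\}$ and $Z_i\defeq\{u:\tau(u)\ge i\}$.
The preconditioner and its residual are
\[
B\defeq\sum_i\Pi_{Y_i}\,\E\bigl[S_0^{Z_i}\bigr],
\qquad
R\defeq I-B(I-A).
\]
\end{definition}

The tiers are not random, since $\Gamma$ is an average over all seeds.
From $\bone_{Z_j}\le M^{-j}\varphi$ and~\eqref{eq:potential} we get
\begin{equation}\label{eq:load}
(\Gamma\bone_{Z_j})_w\le M^{-j}\cdot2K^2\varphi_w\le2K^2M^{i+1-j}
\qquad\text{for all }w\in Y_i\text{ and all }j.
\end{equation}

\subsection{Analysis of the Residual}

\begin{lemma}[Block bounds]\label{lem:blocks}
The blocks $R^{(i,j)}\defeq\Pi_{Y_i}R\,\Pi_{Y_j}$ satisfy
\[
\norm{R^{(i,j)}}_2\le
\begin{cases}
K^{-3} & \text{if } j\in\{i,i+1\},\\
2K & \text{if } j<i,\\
2K^{9-7(j-i)} & \text{if } j\ge i+2.
\end{cases}
\]
\end{lemma}
\begin{proof}
Write $Y=Y_i$ and $Z=Z_i$.
The support property gives $\Pi_YB=\Pi_Y\E[S_0^Z]=\Pi_YB\,\Pi_Z$, and so
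\begin{equation}\label{eq:restricted}
\Pi_YR\,\Pi_Z=\Pi_Y-\Pi_YB(I-A^Z).
\end{equation}
\begin{itemize}
\item \textbf{Nearby tiers.}
  By~\eqref{eq:load}, Lemma~\ref{lem:light} applies with $C=2K^{16}$.
  As $D\ge K^{26}$ and $3T\le K$,
  \[
  \norm{\Pi_YR\,\Pi_Z}_2\le2T\sqrt{2K^{-9}}\le K^{-3}.
  \]
  This bounds every block with $j\ge i$.
\item \textbf{Lower tiers.}
  If $j<i$, then $Y_j$ is disjoint from $Z$, so
  $R^{(i,j)}=\Pi_YBA\,\Pi_{Y_j}$.
  Solving~\eqref{eq:restricted} for $\Pi_YB$ gives
  \[
  \Pi_YBA=(\Pi_Y-\Pi_YR\,\Pi_Z)\cdot(I-A^Z)^{-1}A.
  \]
  The first factor has norm at most $2$.
  The second satisfies $0\le(I-A^Z)^{-1}A\le GA\le G$, so it has norm at most
  $K$.
\item \textbf{Much higher tiers.}
  By monotonicity, $|B(I-A)|\le\E[S_0^U(I+A)]\le\Gamma$.
  For $j\ge i+2$ this gives $|R^{(i,j)}|\le\Pi_{Y_i}\Gamma\,\Pi_{Y_j}$.
  The last matrix has column sums at most $K^2$ and, by~\eqref{eq:load}, row
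  sums at most $2K^2M^{i+1-j}$.
  Its norm is thus at most $2K^2K^{7(i+1-j)}$.\qedhere
\end{itemize}
\end{proof}

All the large blocks lie strictly below the diagonal, and the blocks above it
decay quickly.
We can therefore shrink the former by a rescaling that keeps the latter small.

\begin{lemma}[Decay of the residual]\label{lem:decay}
For every integer $q\ge0$, we have $\norm{R^q}_2\le2N\cdot2^{-q}$.
\end{lemma}
\begin{proof}
Let $\Theta$ be the diagonal matrix with entries $K^{2\tau(u)}$.
The $(i,j)$ block of $\Theta^{-1}R\Theta$ is $K^{2(j-i)}R^{(i,j)}$.
Blocks with a common offset $\delta=j-i$ occupy disjoint rows and disjoint
columns, so the norm of their sum is the largest of their norms.
Summing Lemma~\ref{lem:blocks} over the offsets,
\[
\norm{\Theta^{-1}R\Theta}_2
\le\sum_{\delta\le-1}2K^{1+2\delta}+K^{-3}(1+K^2)
   +\sum_{\delta\ge2}2K^{9-5\delta}
\le\frac3K+\frac2K+\frac3K\le\frac12.
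\]
Finally, $1\le K^{2\tau(u)}\le\varphi_u\le2N$, so
$R^q=\Theta(\Theta^{-1}R\Theta)^q\Theta^{-1}$ has norm at most $2N\cdot2^{-q}$.
\end{proof}

\section{Low-Space Implementation}\label{sec:space}

We compute $B$ by enumerating all seeds twice: once to find the tiers, and once
to run the killed walks.

\begin{lemma}\label{lem:space}
The matrix $B$ has bit length $\poly(N)$ and can be computed exactly in space
$O(\log N\log\log N+\log^2K)$.
\end{lemma}
\begin{proof}
\textbf{One walk.}
Suppose that $Z$ and the seeds are given.
To evaluate $f_t^Z(v,a)$, keep the current vertex in a single register.
Compute $(b,b')=g_t(v,a)$, save $b'$, advance the register by a recursive call
with label $b$, and advance it again with label $b'$.
No earlier vertex is ever needed, so the stack holds $O(\log D)=O(\log K)$ bits
per level.
The space used is $O(\log N+\log^2K)$.

\textbf{The averages.}
An \emph{itinerary} consists of a set $J\subseteq[T]$ and labels
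$a_0,\ldots,a_{T-1}\in[D]$.
It moves a vertex by applying $f_t^Z(\cdot,a_t)$ for $t\in J$ in increasing
order.
Expanding the product shows that $D^T(S_0^Z)_{uv}$ counts the itineraries that
carry $v$ to $u$.
Likewise, $D^{2T}((S_0^U)^2)_{uv}$ counts the pairs of itineraries that do so
when run in succession with $Z=U$.
We can thus compute $\E[S_0^Z]$ and $\Gamma$ by counting over all seeds and
itineraries, with denominators that do not depend on $Z$, $u$ or $v$.
Since $K\le\poly(N)$, the seeds, itineraries and counters occupy
\[
O\bigl(T(\log K+\log\log N)\bigr)\le O(\log^2K+\log N\log\log N)
\]
bits.

\textbf{Composition.}
Compute $\Gamma$ as above, then $\varphi$ by Lemma~\ref{lem:geometric}, and then
the tiers by comparing each $\varphi_u$ with powers of $M$.
Finally, output row $w$ of $\E[S_0^{Z_{\tau(w)}}]$ for each $w$.
These are four stages with outputs of length $\poly(N)$, each within the stated
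space, so the composition rule finishes the proof.
\end{proof}

\section{Wrapping Up: Proofs of the Main Results}\label{sec:main}

\subsection{Richardson Iteration}

\begin{lemma}\label{lem:inverse}
For a $K$-bounded graph with $K\le\poly(N)$, all entries of $G$ can be computed
deterministically to any additive error $\varepsilon\ge1/\poly(N)$ in space
$O(\log N\log\log N+\log^2K)$.
\end{lemma}
\begin{proof}
The definition of $R$ says that $B=(I-R)G$.
Hence
\[
\sum_{j<q}R^jB=G-R^qG,
\]
and $\norm{R^qG}_2\le2NK\cdot2^{-q}$ by Lemma~\ref{lem:decay}.
This is at most $\varepsilon$ for a power of two $q=O(\log N)$.
Lemmas~\ref{lem:space} and~\ref{lem:geometric} and the composition rule compute
the left side exactly in the stated space.
\end{proof}

\subsection{Stationary Distribution and Walk Probabilities}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m\defeq\lceil c\rceil+3$, $\ell\defeq m\kappa$ and
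$\varepsilon\defeq n^{-m}$.
Since $Ws=s$, $\bone^\top W=\bone^\top$ and $\bone^\top s=1$, we have
$W^\ell-s\bone^\top=(W^\kappa-s\bone^\top)^m$.
Therefore
\begin{equation}\label{eq:mixed}
\bigl|(W^\ell)_{ij}-s_i\bigr|\le n^{m-1}n^{-10m}\le\varepsilon
\qquad\text{for all }i,j.
\end{equation}

Let $V$ be the vertex set of the input graph, and let
$U\defeq V\times\{0,\ldots,\ell\}$.
For every input edge $j\to i$ and every $k<\ell$, add an edge
$(j,k)\to(i,k+1)$.
In this graph, $G_{(i,k),(j,k')}$ equals $(W^{k-k'})_{ij}$ if $k\ge k'$, and
zero otherwise.
The bounds on $s$ give, for every $k\ge0$,
\[
W^k\bone\le\kappa n\,W^ks=\kappa n\,s\le\kappa^2\bone.
\]
So the graph is $K$-bounded when $K$ is the least power of two with
$K\ge(\ell+1)\kappa^2$.
Here $K=O(\kappa^3)$ and $n\le N=O(n^2)$.

By Lemma~\ref{lem:inverse}, we can estimate $(W^k)_{ij}$ to additive error
$\varepsilon$ for all $k\le\ell$, in space $O(\log n\log\log n+\log^2\kappa)$.
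Fix any vertex $j$, and let $\widehat s_i$ be the estimate of $(W^\ell)_{ij}$.
By~\eqref{eq:mixed} and $s_i\ge1/(\kappa n)\ge n^{-2}$,
\[
|\widehat s_i-s_i|\le2\varepsilon\le n^{-c-2}\le n^{-c}s_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:walk}]
The preceding proof covers $k\le\ell$.
For $k>\ell$, the identity $W^k=W^\ell W^{k-\ell}$ expresses $(W^k)_{ij}$ as a
convex combination of the entries in row $i$ of $W^\ell$.
By~\eqref{eq:mixed} it lies within $\varepsilon$ of $s_i$, so the output
$\widehat s_i$ has error at most $3\varepsilon\le n^{-c}$.
\end{proof}

\begin{thebibliography}{CKP{\etalchar{+}}17}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[AKM$^+$20]{AKMPSV20}
A.~Ahmadinejad, J.~Kelner, J.~Murtagh, J.~Peebles, A.~Sidford, and S.~Vadhan.
High-precision estimation of random walks in small space.
In \emph{FOCS}, 2020. arXiv:1912.04524.

\bibitem[BE10]{BE10}
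L.~Barenboim and M.~Elkin.
Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams
decomposition.
\emph{Distributed Computing}, 22:363--379, 2010.

\bibitem[CKP$^+$17]{CKPPRSV17}
M.~B. Cohen, J.~Kelner, J.~Peebles, R.~Peng, A.~B. Rao, A.~Sidford, and A.~Vladu.
Almost-linear-time algorithms for Markov chains and new spectral primitives for
directed graphs.
In \emph{STOC}, 2017.

\bibitem[CW79]{CW79}
J.~L. Carter and M.~N. Wegman.
Universal classes of hash functions.
\emph{Journal of Computer and System Sciences}, 18(2):143--154, 1979.

\bibitem[Hoz21]{Hoza21}
W.~M. Hoza.
Better pseudodistributions and derandomization for space-bounded computation.
In \emph{RANDOM}, 2021.

\bibitem[Kat53]{Katz53}
L.~Katz.
A new status index derived from sociometric analysis.
\emph{Psychometrika}, 18(1):39--43, 1953.

\bibitem[MRSV17]{MRSV17}
J.~Murtagh, O.~Reingold, A.~Sidford, and S.~Vadhan.
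Derandomization beyond connectivity: Undirected Laplacian systems in nearly
logarithmic space.
In \emph{FOCS}, 2017.

\bibitem[Nis92]{Nisan92}
N.~Nisan.
Pseudorandom generators for space-bounded computation.
\emph{Combinatorica}, 12(4):449--461, 1992.

\bibitem[NN93]{NN93}
J.~Naor and M.~Naor.
Small-bias probability spaces: Efficient constructions and applications.
\emph{SIAM Journal on Computing}, 22(4):838--856, 1993.

\bibitem[Ope26]{OpenAI26}
OpenAI.
Exact derandomization of logarithmic space:
$\mathsf L=\mathsf{RL}=\mathsf{BPL}$.
Preprint dated September 23, 2026, \texttt{github.com/openai/math}.

\bibitem[PS14]{PS14}
R.~Peng and D.~A. Spielman.
An efficient parallel solver for SDD linear systems.
In \emph{STOC}, 2014.

\bibitem[RR99]{RR99}
R.~Raz and O.~Reingold.
On recycling the randomness of states in space bounded computation.
In \emph{STOC}, 1999.

\bibitem[SZ99]{SZ99}
M.~Saks and S.~Zhou.
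$\mathsf{BP_HSPACE}(S)\subseteq\mathsf{DSPACE}(S^{3/2})$.
\emph{Journal of Computer and System Sciences}, 58(2):376--403, 1999.

\bibitem[Yan26]{Yang26}
J.~Yang.
Approximating random walks in $\widetilde O(\log n+\log^2\kappa)$ space for
$\kappa$-conditioned graphs.
arXiv:2610.06796, 2026.

\end{thebibliography}

\end{document}
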